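# A short proof that sparse XOR hashing is concentrated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meel and Akshay proved that random XOR constraints whose $i$-th row has density of order $(\log i)/i$ give cell counts with variance at most $\rho$ times the mean, for any $\rho>1$. Their proof uses two compression arguments, an edge-isoperimetric theorem, and separate estimates on three ranges of Hamming distance. We prove the theorem from one pointwise inequality and the binomial theorem, with the same densities, a wider range and a smaller error term. We also give short independent proofs of their two companion theorems, and show that our range is optimal up to a constant factor.

## 1. Introduction

### The theorem

Throughout, $n\ge2$, $\log=\log_2$, $0^0=1$, and $d$ is Hamming distance.

Let $A$ be a random $n\times n$ matrix over $\mathbb F_2$ with independent entries, those in row $i$ being $1$ with probability $p_i\in(0,\frac12]$. Let $b\in\mathbb F_2^n$ be uniform and independent of $A$, and put $h(x)=Ax+b$. For a nonempty set $S\subseteq\mathbb F_2^n$ and a vector $\alpha\in\mathbb F_2^n$, define

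$$X_m=\#\{x\in S:\ h(x)\text{ and }\alpha\text{ agree in the first }m\text{ bits}\},$$

$$\mu_m=\frac{|S|}{2^m},\qquad D_m(S)=\frac{\operatorname{Var}X_m}{\mu_m}.$$

Following Meel and Akshay [MA], a random hash function is *prefix-$(\rho,\mathsf{qs},k)$-concentrated* if $\mathbb EX_m=\mu_m$ and $D_m(S)\le\rho$ for all $\alpha$, all $\mathsf{qs}\le m\le n$, and all $S$ with $|S|\le k2^m$.

Their family $\mathcal H^k_{\rm Rennes}$ has non-increasing densities satisfying

$$p_i\ge\min\left\{\frac12,\ \frac{16}{H^{-1}\big(i/(i+\log k)\big)}\cdot\frac{\log i}{i}\right\},$$

where $H^{-1}:[0,1]\to[0,\frac12]$ is the inverse binary entropy function. Their main theorem [MA, §3.2] says that for all $k,\rho>1$ this family is prefix-$(\rho,\mathsf{qs},k)$-concentrated for some $\mathsf{qs}\le n$. Here $n$ must be understood to be large enough; see Section 3.

Since $H^{-1}\le\frac12$, the definition forces $p_2=\frac12$, and it implies

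$$\tfrac12=p_1\ge p_2\ge\dots\ge p_n,\qquad p_i\ge\min\left\{\frac12,\ \frac{32\log i}{i}\right\}.\tag{R}$$

This is all we use.

**Theorem 1.** *Assume* (R). *For every nonempty $S\subseteq\mathbb F_2^n$ and every $m$ with $n/1024\le m\le n$,*

$$\mathbb EX_m=\mu_m\qquad\text{and}\qquad D_m(S)\le1+\frac{5+\mu_m}{m^2}.$$

*In particular, for all $k,\rho>1$, the family $\mathcal H^k_{\rm Rennes}$ is prefix-$(\rho,\mathsf{qs},k)$-concentrated with*

$$\mathsf{qs}=\left\lceil\max\left\{\frac n{1024},\ \sqrt{\frac{k+5}{\rho-1}}\right\}\right\rceil,$$

*and $\mathsf{qs}\le n$ as soon as $n^2\ge(k+5)/(\rho-1)$.*

### Previous work

The proof in [MA] first shows, by down-compression and left-compression, that the variance is largest for a left-compressed down-set. It then applies the edge-isoperimetric estimates of Rashtchian and Raynaud [RR] for powers of the hypercube. Finally it bounds the resulting sum by a different argument on each of three ranges of distance. I know of no later proof of this theorem.

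Two earlier lines of work prove closely related statements.

- Following Ermon et al. [EGSS], Zhao et al. [ZCSE] and Asteris and Dimakis [AD] showed that density $O(\log m/m)$ asymptotically suffices for constant-factor counting when $m=\Theta(n)$. Zhao et al. bound the number of points at distance $w$ by $\binom nw$ and split the sum at a distance linear in $n$. The short distances require a separate analytic lemma.
- Bogdanov and Guo [BG] bounded the collision probability of such matrices, with a single density for all rows, in order to build extractors. They found the optimal order of the density, $\log m\,\log(2n/m)/m$. They decompose each parity into a zero part and an unbiased part, which amounts to the expansion (3) below, and estimate the terms using Hölder's inequality.

### What is new

We keep the crude counting of [ZCSE] and the expansion of [BG]. The new step is to bound all terms of the expansion at once by

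$$\boxed{\ \theta^{jw}\ \le\ \theta^{sw}+\theta^{tj}+\mathbf 1[j<s]\,\mathbf 1[w<t]\ }\qquad(0<\theta\le1,\ \ j,w,s,t\ge0).\tag{$*$}$$

This holds because the first term on the right suffices if $j\ge s$, the second if $w\ge t$, and the third otherwise. On the right the variables $j$ and $w$ are separated, so every sum is a binomial sum. No compression, isoperimetry, entropy estimate or norm inequality is needed.

**Section 2 is the entire proof of Theorem 1.** Section 3 checks that it has the full strength of the original. The other sections are supplements. Section 4 reproves the two companion theorems of [MA], each in slightly stronger form. Section 5 shows that $\mathsf{qs}$ must be linear in $n$.

## 2. Proof of Theorem 1

We use $1+x\le e^x$, the bound $e^x\le1+2x$ for $0\le x\le1$, and the standard estimate

$$\sum_{0\le j\le t}\binom Nj\le\Big(\frac Nt\Big)^t\Big(1+\frac tN\Big)^N\le\Big(\frac{eN}t\Big)^t\qquad(t\text{ real},\ 0<t\le N).\tag{1}$$

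**The variance formula.** This step is standard [Mac, EGSS] and holds for any densities. Because $b$ is uniform, each $x\in S$ is counted in $X_m$ with probability $2^{-m}$, even conditionally on $A$. Hence $\mathbb EX_m=\mu_m$.

Two points $x,y$ are both counted exactly when $x$ is counted and the first $m$ rows of $A$ are orthogonal to $x+y$. If $d(x,y)=w$, row $i$ is orthogonal to $x+y$ with probability $\frac12\big(1+(1-2p_i)^w\big)$. Summing the covariances gives

$$D_m(S)=\frac1{|S|}\sum_{x,y\in S}r\big(d(x,y)\big),\qquad r(w):=2^{-m}\left(\prod_{i=1}^m\big(1+(1-2p_i)^w\big)-1\right).\tag{2}$$

The function $r$ is nonnegative and non-increasing. If $p_1=\dots=p_m=\frac12$, then $D_m(S)=r(0)<1$.

**Lemma 2.** *Suppose $p_1\ge\dots\ge p_m$, and put $\theta=e^{-2p_m}$. For all real $0<s\le m$ and $0<t\le n$,*

$$D_m(S)\le e^{n\theta^s}+\mu_m\big(e^{m\theta^t}-1\big)+2^{-m}\Big(\frac{em}s\Big)^s\Big(\frac{en}t\Big)^t.$$

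*Proof.* Since $0\le1-2p_i\le\theta$ for $i\le m$,

$$r(w)\le2^{-m}\sum_{j=1}^m\binom mj\theta^{jw}.\tag{3}$$

Insert $(*)$ and sum over $j$, using the binomial theorem and (1):

$$r(w)\le\theta^{sw}+2^{-m}\big((1+\theta^t)^m-1\big)+2^{-m}\Big(\frac{em}s\Big)^s\,\mathbf 1[w<t].$$

Fix $x\in S$, put $w=d(x,y)$, and sum over $y\in S$. The middle term is constant and contributes at most $\mu_m(e^{m\theta^t}-1)$. In the other two terms, extend the sum to all $y\in\mathbb F_2^n$:

$$\sum_y\theta^{s\,d(x,y)}=(1+\theta^s)^n\le e^{n\theta^s},\qquad\sum_y\mathbf 1[d(x,y)<t]\le\Big(\frac{en}t\Big)^t.$$

Averaging over $x\in S$ and using (2) proves the lemma. ∎

*Proof of Theorem 1.* If $p_m=\frac12$, then $D_m(S)<1$. Otherwise (R) gives $m\ge2$ and

$$64\log m\le2p_mm<m.$$

In particular $m>512$, so $n\le1024m\le2m^2$.

Apply Lemma 2 with $s=t=m/23$. Since $23\ln2<16$,

$$\theta^s=\theta^t\le e^{-(64/23)\log m}\le m^{-4}.$$

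The first two terms in the lemma are therefore at most $1+4/m^2$ and $2\mu_m/m^3\le\mu_m/m^2$. Since $23e<2^6$ and $n/m\le2^{10}$, the third is at most

$$2^{-m}\big(2^6\cdot2^{16}\big)^{m/23}=2^{-m/23}\le m^{-64/23}\le m^{-2}.$$

The three bounds add up to $1+(5+\mu_m)/m^2$. ∎

## 3. Comparison with the original statement

**Theorem 1 covers every case covered by the original proof.** The proof in [MA, §5] assumes $m\ge2k/(\rho-1)$ in its Case 3. In its Case 2 it assumes $m>e\sqrt{n\ell}/40$, where $\ell=\lceil m+\log k\rceil\ge m$. This second condition forces $m>n/217$. It is omitted from the final formula for $\mathsf{qs}$ in [MA], but Section 5 shows that a condition of this kind is unavoidable.

Let $m$ satisfy both conditions, and let $|S|\le k2^m$. If $m\le512$, then $D_m(S)<1$, as shown above. Otherwise Theorem 1 gives

$$D_m(S)\le1+\frac{k+5}{m^2}\le1+\frac{2k}m\le\rho.$$

**The assertion $\mathsf{qs}\le n$ requires $n$ to be large in terms of $\rho$.** The original proof needs $n\ge2k/(\rho-1)$, and some such hypothesis is necessary. If $n\ge3$ and $p_n\le\frac14$, then (2) gives

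$$D_n(\mathbb F_2^n)\ge r(0)+n\,r(1)\ge1+2^{-n}\big(n(1-2p_n)-1\big)>1.$$

So for this fixed $n$, no $\mathsf{qs}\le n$ works when $\rho$ is close enough to $1$. Conversely, since $\mu_n\le1$, Theorem 1 shows that some $\mathsf{qs}\le n$ works for every $k$ once $n^2\ge6/(\rho-1)$.

## 4. The two companion theorems

### 4.1 The dispersion bound for arbitrary densities

Compression and isoperimetry are used in [MA, §3.1 and §4] to prove

$$D_m(S)\le\sum_{w=0}^{\ell}2\left(\frac{8e\sqrt{n\ell}}w\right)^wr(w),\qquad\ell=\lceil\log|S|\rceil,$$

where the term $w=0$ means $2r(0)$. We did not need this bound, but it also has a short proof, which removes the factor $2$ and replaces $8e$ by $2\sqrt e$.

Bounding distance distributions by Fourier analysis is a known approach; see Kalai and Linial [KL], and the sharper bounds of Kirshner and Samorodnitsky [KS]. Those works use hypercontractivity or refinements of it. Here Jensen's inequality is enough.

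**Theorem 3.** *For any densities, any $1\le m\le n$, and any nonempty $S$, with $\ell=\lceil\log|S|\rceil$,*

$$D_m(S)\le r(0)+\sum_{w=1}^{\ell}B_w\,r(w),\qquad B_w:=\left(\frac{2\sqrt{en\ell}}w\right)^w.$$

*Proof.* The case $|S|=1$ is immediate, so assume $1\le\ell\le n$. Fix $1\le w\le\ell$, and let $N_w$ be the number of ordered pairs in $S$ at distance $w$. Put $\eta=w/\sqrt{n\ell}\le1$ and $a=\ell/w\ge1$.

For uniform $\xi\in\{\pm1\}^n$, write $\xi^x=\prod_{i:\,x_i=1}\xi_i$, and define

$$f=\frac1{|S|}\Big(\sum_{x\in S}\xi^x\Big)^2,\qquad g=\prod_{i=1}^n(1+\eta\xi_i).$$

Then $\mathbb Ef=1$, $\ 0\le f\le2^\ell$, and $0\le g\le e^{\eta\sum_i\xi_i}$. By independence, $\mathbb E[\xi^x\xi^yg]=\eta^{d(x,y)}$, so

$$\mathbb E[fg]\ge\eta^wN_w/|S|.$$

Jensen's inequality for the probability density $f$, together with $\cosh u\le e^{u^2/2}$, gives

$$\big(\mathbb E[fg]\big)^a\le\mathbb E[fg^a]\le2^\ell\cosh(a\eta)^n\le2^\ell e^{na^2\eta^2/2}=(2\sqrt e)^\ell.$$

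Taking $a$-th roots yields $N_w/|S|\le(2\sqrt e/\eta)^w=B_w$.

Use this in (2) for $1\le w<\ell$. The diagonal contributes $r(0)$. All pairs at distance at least $\ell$ together contribute at most $|S|\,r(\ell)\le2^\ell r(\ell)\le B_\ell\,r(\ell)$. ∎

### 4.2 Correctness of the model counter

Let $S$ be the solution set of a formula on $n$ variables. Given $\varepsilon>0$, $0<\delta\le1$ and $\rho\ge1$, put

$$\beta=\frac\varepsilon{1+\varepsilon},\qquad M=\frac{9.84\,\rho}{\beta^2},\qquad T=1+(1+\beta)M.$$

The algorithm ApproxMC5 of [MA] returns $|S|$ by enumeration if $|S|<2^{\mathsf{qs}+3}T$. Otherwise it returns the median of $R=\lceil17\log(3/\delta)\rceil$ independent trials. A trial draws $h$ and an independent uniform $\alpha$. It outputs $2^mX_m$ for the least $m$ with $X_m<T$, or $2^n$ if there is no such $m$.

Correctness is stated in [MA, §3.3] for prefix-$(\rho,\mathsf{qs},8M)$-concentrated families. The proof follows [CMV]. It reduces failure to events at four consecutive levels and takes a union bound, giving about $0.36$ per trial. See [TYSMM] for a formalisation of that argument when $\varepsilon\le1$, and [LTPX] for a general version. A maximal inequality across the levels replaces this case analysis.

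**Theorem 4.** *With any prefix-$(\rho,\mathsf{qs},M)$-concentrated family, ApproxMC5 returns a value in $\big[\,|S|/(1+\varepsilon),\ (1+\varepsilon)|S|\,\big]$ with probability at least $1-\delta$.*

*Proof.* Assume $|S|\ge2^{\mathsf{qs}+3}T$, since otherwise the output is exact. Let $m^*$ be the least level with $\mu_{m^*}\le M$. Since $\mu_{\mathsf{qs}}>M\ge\mu_n$, we have $\mathsf{qs}<m^*\le n$ and $\mu_{m^*}>M/2$. For each fixed $\alpha$, the count $X_{m^*}$ has mean $\mu_{m^*}$ and variance at most $\rho\mu_{m^*}$. The same therefore holds for random $\alpha$.

Given $h$ and $\alpha_1,\dots,\alpha_m$, the bit $\alpha_{m+1}$ selects one of the two parts of the current cell uniformly. Hence $Z_m=2^mX_m$ is a martingale with $Z_0=|S|$. Kolmogorov's maximal inequality for martingales gives

$$\Pr\Big[\max_{m\le m^*}\big|Z_m-|S|\big|\ge\beta|S|\Big]\le\frac{\operatorname{Var}Z_{m^*}}{\beta^2|S|^2}\le\frac\rho{\beta^2\mu_{m^*}}<\frac1{4.92}<\frac14.$$

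Outside this event, $X_{m^*}\le(1+\beta)M<T$. The trial then stops at some $m\le m^*$ and outputs a number between $(1-\beta)|S|=|S|/(1+\varepsilon)$ and $(1+\beta)|S|\le(1+\varepsilon)|S|$.

By Hoeffding's inequality, the probability that at least half the trials fail is at most $e^{-2R(1/4)^2}=e^{-R/8}\le\delta$. ∎

Each test of $X_m<T$ takes $O(T)$ SAT calls. Since $X_m$ is non-increasing in $m$, a trial needs $O(\log n)$ tests. The total is

$$O\big(2^{\mathsf{qs}}T+T\log n\log(3/\delta)\big)$$

calls, where $T=O(\varepsilon^{-2})$ for fixed $\rho$ and $\varepsilon\le1$. This is the count in [MA], except that their statement leaves out the factor $T$ in the cost of the initial enumeration.

## 5. The range of Theorem 1 is optimal up to a constant

The following is a prefix version, with explicit constants, of the density bounds that Bogdanov and Guo [BG] obtained for extractors. The order of magnitude is theirs.

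**Proposition 5.**

(a) *Let $\rho\ge1$, and let $i$ be an integer with $4\rho\le i\le n/4$. If $D_{2i}(S)\le\rho$ for all $S$ of size $2^{2i}$, then*

$$p:=\max_{i<j\le2i}p_j\ \ge\ \min\left\{\frac14,\ \frac{\log(i/\rho)\,\log\big(n/(2i)\big)}{32\,i}\right\}.$$

(b) *Let $k\ge1$, $1<\rho\le2$ and $K=6k/(\rho-1)$. The densities*

$$p_i=\min\left\{\frac12,\ \frac{12\,\log(2n/i)\,\ln(Ki)}{i}\right\}$$

*give a prefix-$(\rho,1,k)$-concentrated family.*

*Proof.* (a) Suppose $p<\frac14$. Put $m=2i$, $u=m/\log(n/m)$ and $a=\lceil u\rceil\le m$. Since $\binom na\ge(n/a)^a\ge(n/m)^a\ge2^m$, we may take $S$ to consist of $2^m$ vectors of weight $a$. All distances in $S$ are at most $2a$. By (2) and the inequality $1-x\ge4^{-x}$ on $[0,\frac12]$,

$$\rho\ge D_m(S)\ge2^mr(2a)\ge i\,(1-2p)^{2a}\ge i\,2^{-8ap}.$$

Thus $8ap\ge\log(i/\rho)\ge2$. As $p<\frac14$, this forces $a>1$, so $a\le2u$. Hence $p\ge\log(i/\rho)/(16u)$, as claimed.

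(b) The densities are non-increasing, so we need only consider levels $m$ with $p_m<\frac12$. Put $L=\log(2n/m)\ge1$, and apply Lemma 2 with $s=m/23$ and $t=s/L$. Then

$$\theta^t\le\frac1{Km},\qquad\theta^s\le(Km)^{-L}\le\frac{2^{1-L}}{Km}=\frac1{Kn}.$$

For $\mu_m\le k$, the first two terms in the lemma total at most $1+(2+2k)/K$.

Also $em/s\le2^6$ and $en/t\le2^6L\,2^{L-1}\le2^{7L}$. So the third term is at most $2^{-23s+6s+7s}=2^{-10s}$. This is at most $1/K$, because $p_m<\frac12$ implies $s>\ln K$. Altogether $D_m(S)\le1+(3+2k)/K\le\rho$. ∎

**Corollary 6.** *Fix $C,\rho,k\ge1$, and put $c=2^{-64C-2}$. Suppose $p_j\le C(\log j)/j$ for all $j\ge2$. If $n$ is sufficiently large and the family is prefix-$(\rho,\mathsf{qs},k)$-concentrated, then $\mathsf{qs}>cn$.*

*Proof.* Take $i=\lfloor cn\rfloor$. For large $n$ we have $4\rho\le i\le n/4$, $\ \log(i/\rho)\ge\frac12\log i$, and $\log(n/(2i))>64C$. Both entries of the minimum in Proposition 5(a) then exceed $C(\log i)/i$, which is at least $p$. So concentration fails at level $2i\ge cn$. ∎

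The corollary applies to $\mathcal H^k_{\rm Rennes}$ with the smallest permitted densities. So only the constant in the condition $m\ge n/1024$ of Theorem 1 can be improved.

It also answers the conjecture in [MA, §6.3] that $\mathsf{qs}=1$ is attainable with $p_m=O(\log m/m)$. For matrices with independent entries and an implied constant independent of $n$, the conjecture is false. By Proposition 5(b), it becomes true with the extra factor $\log(2n/m)$.
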